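\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbf 1}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\sbar}{\bar{\bm s}}
\newcommand{\Bbar}{\bar{\mathbf B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Tail Asymptotics of Cluster Sizes\\ in Multivariate Heavy-Tailed Hawkes Processes}
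\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Laeven, Wang and Zwart determined the hidden regular variation of the total progeny of a subcritical multi-type branching process with heavy-tailed offspring, and hence of the cluster sizes of multivariate Hawkes processes.
We give a short, self-contained proof of their theorem in its full generality.
The cluster is read off a fixed array of independent offspring counts.
A linear identity and an exponential bound show that only the big entries of the array matter.
Inserting these entries into a typical array then yields the limiting measure, by the strong law of large numbers and dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

A multivariate Hawkes process can be assembled from independent clusters, each of which is the family tree of one immigrant \cite{HO}.
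With heavy-tailed offspring counts, its rare events are driven by exceptionally large clusters, so one needs to know how likely such clusters are and what they consist of.
Let $\bm S_j$ count the members of each of the $d$ types in a cluster whose ancestor has type $j$.
Splitting the tree at the ancestor gives
\begin{equation}\label{eq:fixed}
\bm S_j\overset{\mathcal D}{=}\bm e_j+\sum_{l=1}^d\sum_{m=1}^{B_{l\leftarrow j}}\bm S_l^{(m)},\qquad j=1,\dots,d .
\end{equation}
Here $\bm e_j$ is a standard basis vector, $B_{l\leftarrow j}$ is the number of type-$l$ children of the ancestor, and the $\bm S_l^{(m)}$ are copies of $\bm S_l$, independent of each other and of the offspring counts.

Blanchet, Laeven, Wang and Zwart \cite[Theorem 3.2]{BLWZ} found the tail of $\bm S_i$ in every direction when the offspring counts are regularly varying.
An individual with about $nw$ children of type $j$ adds about $nw\sbar_j$ to the cluster, where $\sbar_j=\E\bm S_j$.
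Reaching the relative interior of the cone spanned by $(\sbar_j)_{j\in J}$ takes one such jump for each $j\in J$.
Their theorem turns this picture into exact asymptotics,
\[
\P(n^{-1}\bm S_i\in A)\approx\lambda_J(n)\,\mathbf C_i^J(A),
\]
with an explicit regularly varying rate $\lambda_J$ and an explicit measure $\mathbf C_i^J$.
It is the starting point for the sample path large deviations in \cite{BLWZ2}.
The purpose of this paper is to give a short proof of it.
The closest earlier work falls into three groups.

\begin{itemize}
\item \emph{Recursive pruning.}
The proof in \cite{BLWZ} is, to our knowledge, the only one available.
It removes the large families from the tree, regrows them, and prunes again at new, random thresholds.
This requires concentration inequalities for pruned trees, joint asymptotics for the numbers and sizes of the removed families, and a transfer principle for $\mathbb M$-convergence \cite{LRR} in polar coordinates.
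In all it takes two propositions and nineteen lemmas.
We keep two of its ideas: a cluster is approximated by its big jumps multiplied by the vectors $\sbar_j$, and these jumps are sorted into layers.

\item \emph{Random walk encodings.}
With one type, the total progeny is a first passage time of a random walk \cite{Dwass}.
Asmussen and Foss \cite{AF} combine this fact with \cite{FZ} to obtain single-big-jump asymptotics. For several types they turn instead to an induction on the number of types.
Chaumont and Liu \cite{CL} encode a multi-type forest by $d$ random walks, with the total progeny as the smallest solution of a system of equations.
Our array is a version of this encoding, and it also appears in an auxiliary estimate in \cite[Appendix D.1]{BLWZ}.

\item \emph{Several big jumps among independent inputs.}
Such results are known for random walks and L\'evy processes \cite{RBZ} and for marked point processes \cite{DTW}.
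The small jumps are traditionally controlled by the exponential bounds of Bennett \cite{Bennett} and Fuk and Nagaev \cite{FN}, and we do the same.
The additional difficulty in a branching process is that each big jump changes the number of opportunities for the others.
\end{itemize}

We handle this difficulty by working throughout with one array of independent offspring counts, which does not depend on $n$.
The cluster uses only part of the array, and altering the unused entries has no effect on it.
We compute expected numbers of configurations of big jumps by overwriting finitely many entries, a discrete analogue of the multivariate Mecke equation \cite[Chapter 4]{LP}.
The overwritten entries can matter only if at least one of them was already used.
This observation bounds the probability of every unwanted configuration.
It also supplies an integrable dominating variable, namely the size of the original cluster, so the main term can be computed for one fixed array at a time.
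No pruned tree has to be analyzed, and ordinary weak convergence suffices.

Section~\ref{sec:prelim} collects the standard facts that we use and describes the cones.
Section~\ref{sec:main} states the theorem and introduces the array.
Section~\ref{sec:proofs} contains the proof.
Appendix~\ref{app:lemmas} verifies two elementary lemmas, and Appendix~\ref{app:tree} displays the logical dependencies.
No result of \cite{BLWZ} is used.

\section{Weak Convergence and Multivariate Hidden Regular Variation}\label{sec:prelim}

Write $[d]=\{1,\dots,d\}$, $\N=\{1,2,\dots\}$, $\Zp=\N\cup\{0\}$ and $\R^d_+=[0,\infty)^d$.
Distances are taken in the $L_1$ norm $\norm{\cdot}$, and inequalities between vectors or arrays are entrywise.
The interior and closure of $A$ in $\R^d_+$ are $A^\circ$ and $A^-$.
Two sets are \emph{bounded away} from each other if their distance is positive.
Empty products equal $1$.

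\subsection{Regular Variation and Weak Convergence}

A positive measurable function $H$ belongs to $\RV_{-\alpha}$ if $H(sx)/H(s)\to x^{-\alpha}$ as $s\to\infty$, for every $x>0$.
We use the following facts from \cite[Section 1.5]{BGT}.
The convergence is locally uniform in $x>0$.
A function in $\RV_{-\alpha'}$ is negligible compared with one in $\RV_{-\alpha}$ if $\alpha'>\alpha$.
If $H(x)=\P(B>x)\in\RV_{-\alpha}$ for some $B\ge0$, and $1<p<\alpha$, then $\E B^p<\infty$, and for each $\delta>0$ Potter's bound gives a constant $C$ such that
\begin{equation}\label{eq:potter}
H(nx)\le Cx^{-p}H(n)\qquad\text{for all $x\ge\delta$ and all large $n$.}
\end{equation}
Taking $x=\delta(1\vee m/n)$ and summing over $m$, we get
\begin{equation}\label{eq:sum}
\sum_{m\ge1}H\big(\delta(n\vee m)\big)=O\big(nH(n)\big).
\end{equation}

Weak convergence of finite measures is denoted by $\Rightarrow$.
By the portmanteau theorem \cite[Theorem 2.1]{Bill}, $\mu_n\Rightarrow\mu$ on $\R^d_+$ implies, for every Borel set $A$,
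\begin{equation}\label{eq:port}
\mu(A^\circ)\le\liminf_{n\to\infty}\mu_n(A)\le\limsup_{n\to\infty}\mu_n(A)\le\mu(A^-).
\end{equation}
Skorokhod's representation \cite[Theorem 6.7]{Bill} and bounded convergence, applied after normalizing the measures, give the following.
\begin{enumerate}[label=(W)]
\item Let $\pi_n\Rightarrow\pi$ be finite measures on a Euclidean space, with $\pi_n$ carried by a Borel set $E_n$.
Let $h_n,h$ be uniformly bounded measurable functions.
Suppose that, for $\pi$-almost every $z$, we have $h_n(z_n)\to h(z)$ whenever $z_n\in E_n$ and $z_n\to z$.
Then $\int h_n\,d\pi_n\to\int h\,d\pi$.
\end{enumerate}

\subsection{Cones and Hidden Regular Variation}

Given non-zero vectors $\sbar_1,\dots,\sbar_d\in\R^d_+$ and $K\subseteq[d]$, put
\[
\R^d(K)=\Big\{\sum_{j\in K}w_j\sbar_j:\ w_j\ge0\Big\},\qquad \R^d(\emptyset)=\{\bm 0\}.
\]
Hidden regular variation in the sense of \cite[Section 2.2]{BLWZ} concerns sets that avoid angular neighborhoods of some of these cones.
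For $\epsilon>0$, the neighborhood $\bar\R^d(K,\epsilon)$ consists of $\bm 0$ and all $\bm x\in\R^d_+\setminus\{\bm 0\}$ such that $\bm x/\norm{\bm x}$ is within distance $\epsilon$ of a unit vector in $\R^d(K)$.
The next lemma, proved in Appendix~\ref{app:lemmas}, replaces the angular condition by one inequality.

\begin{lemma}\label{lem:cone}
Let $\mathcal F$ be a non-empty family of subsets of $[d]$, and let $\K=\bigcup_{K\in\mathcal F}\R^d(K)$.
If $A\subseteq\R^d_+$ is bounded away from $\bigcup_{K\in\mathcal F}\bar\R^d(K,\epsilon)$ for some $\epsilon>0$, then for some $c>0$ it is contained in the closed set
\[
\Gamma(\K,c)=\big\{\bm x\in\R^d_+:\ \dist(\bm x,\K)\ge c\,(1\vee\norm{\bm x})\big\}.
\]
\end{lemma}

\section{Tail Asymptotics of the Cluster Size}\label{sec:main}

\subsection{Main Result}

Let $\bm S_i$ be the total progeny, ancestor included, of a $d$-type Galton--Watson process started from one individual of type $i$.
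A type-$l$ individual has offspring vector distributed as $(B_{j\leftarrow l})_{j\in[d]}$.
Put $\bar b_{j\leftarrow l}=\E B_{j\leftarrow l}$, and let $\Bbar$ be the matrix with $(j,l)$ entry $\bar b_{j\leftarrow l}$.

\begin{assumption}[Subcriticality]\label{as:1}
$\Bbar$ has spectral radius less than $1$.
\end{assumption}

\begin{assumption}[Independent Heavy Tails]\label{as:2}
For each $l$, the variables $(B_{j\leftarrow l})_{j\in[d]}$ are independent.
For all $j,l$, we have $\P(B_{j\leftarrow l}>x)\in\RV_{-\alpha_{j\leftarrow l}}$ with $\alpha_{j\leftarrow l}>1$.
\end{assumption}

\begin{assumption}[Unique Heaviest Tail]\label{as:3}
For each $j$, the minimum $\alpha^*(j)=\min_l\alpha_{j\leftarrow l}$ is attained at a single index $l^*(j)$.
\end{assumption}

Under Assumption~\ref{as:1}, the total progenies form the unique non-negative integrable solution of \eqref{eq:fixed}; see \cite{AF}.
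Summing the mean generation sizes gives
\[
\sbar_j=\E\bm S_j=(\mathbf I-\Bbar)^{-1}\bm e_j .
\]
We write $\bar s_{j,l}$ for the $l$th coordinate of $\sbar_j$, and form the cones of Section~\ref{sec:prelim} with these vectors.
Set $\alpha(\emptyset)=0$ and, for non-empty $J\subseteq[d]$,
\begin{gather*}
\alpha(J)=1+\sum_{j\in J}\big(\alpha^*(j)-1\big),\qquad
\lambda_J(n)=n^{-1}\prod_{j\in J}n\P(B_{j\leftarrow l^*(j)}>n),\\
\mathcal F_J=\big\{K\subseteq[d]:\ K\ne J,\ \alpha(K)\le\alpha(J)\big\}.
\end{gather*}
Then $\lambda_J\in\RV_{-\alpha(J)}$, and $\mathcal F_J$ contains every proper subset of $J$.
Let $\nu_j(dw)=\alpha^*(j)w^{-\alpha^*(j)-1}dw$ on $(0,\infty)$.

\begin{definition}[Type]\label{def:type}
A \textbf{type} on $J$ is an ordered partition $\bm I=(J_1,\dots,J_q)$ of $J$ into non-empty blocks whose first block is a singleton, $J_1=\{r\}$.
Its measure is
\begin{equation}\label{eq:C}
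\mathbf C_i^{\bm I}(\cdot)=\bar s_{i,l^*(r)}\int\I\Big\{\sum_{j\in J}w_j\sbar_j\in\cdot\Big\}
\prod_{k=1}^{q-1}\prod_{j\in J_{k+1}}\Big(\sum_{j'\in J_k}w_{j'}\bar s_{j',l^*(j)}\Big)\prod_{j\in J}\nu_j(dw_j).
\end{equation}
We write $\mathbf C_i^J$ for the sum of $\mathbf C_i^{\bm I}$ over all types on $J$.
\end{definition}

\begin{theorem}[Blanchet, Laeven, Wang and Zwart]\label{thm:main}
Let Assumptions~\ref{as:1}--\ref{as:3} hold, let $i\in[d]$, and let $A\subseteq\R^d_+$ be a Borel set.
\begin{enumerate}[(i)]
\item If $\emptyset\ne J\subseteq[d]$ and $A$ is bounded away from $\bigcup_{K\in\mathcal F_J}\bar\R^d(K,\epsilon)$ for some $\epsilon>0$, then
\[
\mathbf C_i^J(A^\circ)\le\liminf_{n\to\infty}\frac{\P(n^{-1}\bm S_i\in A)}{\lambda_J(n)}
\le\limsup_{n\to\infty}\frac{\P(n^{-1}\bm S_i\in A)}{\lambda_J(n)}\le\mathbf C_i^J(A^-)<\infty .
\]
\item If $A$ is bounded away from $\bar\R^d([d],\epsilon)$ for some $\epsilon>0$, then $\P(n^{-1}\bm S_i\in A)=o(n^{-\gamma})$ for every $\gamma>0$.
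\end{enumerate}
\end{theorem}

\begin{remark}[Agreement with the Original Statement]
Parts (i) and (ii) together are the property called $\mathcal{MHRV}^*$ in \cite[Theorem 3.2]{BLWZ}.
There a type is recorded as the binary array $I_{k,j}=\I\{j\in J_k\}$.
The $k$th factor in \eqref{eq:C} is written there as a sum $g_{J_k\leftarrow J_{k+1}}$ over the assignments of $J_{k+1}$ to $J_k$, which is what one gets by expanding our product over $j\in J_{k+1}$.
So the limiting measures are the same.
\end{remark}

\begin{remark}[Assumptions]
In \cite{BLWZ} all $d^2$ indices $\alpha_{j\leftarrow l}$ are required to be distinct, which implies Assumption~\ref{as:3}.
The further hypothesis made there, that every $\bar s_{j,l}$ is positive, follows from Assumption~\ref{as:2}.
\end{remark}

\subsection{Proof Strategy}\label{sec:strategy}

Fix the type $i$ of the ancestor.
A \emph{site} is a triple $u=(j,l,m)\in[d]^2\times\N$, and an \emph{array} $\xi$ assigns a number $\xi_u\in\Zp$ to each site.
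We read $\xi_{j,l,m}$ as the number of type-$j$ children of the $m$th individual of type $l$.
Starting from $\bm x^{(0)}=\bm 0$, define
\begin{equation}\label{eq:iter}
\bm x^{(k+1)}=\bm e_i+\sum_{j,l\in[d]}\bm e_j\sum_{m\le x^{(k)}_l}\xi_{j,l,m},\qquad
\bm Z(\xi)=\lim_{k\to\infty}\bm x^{(k)} .
\end{equation}
The sequence is non-decreasing, so the limit exists, possibly with infinite coordinates.
We say that the site $(j,l,m)$ is \emph{used} by $\xi$ if $m\le Z_l(\xi)$.

Call $\xi$ \emph{regular} if $M^{-1}\sum_{m\le M}\xi_{j,l,m}\to\bar b_{j\leftarrow l}$ as $M\to\infty$, for all $j,l$.
This property survives a change of finitely many entries.
For $\bm x\in\Zp^d$ let
\[
\bm D(\xi;\bm x)=\sbar_i+\sum_{j,l\in[d]}\sbar_j\sum_{m\le x_l}\big(\xi_{j,l,m}-\bar b_{j\leftarrow l}\big).
\]
For regular $\xi$ we have
\begin{equation}\label{eq:sublinear}
\norm{\bm D(\xi;\bm x)}=o(\norm{\bm x})\qquad\text{as }\norm{\bm x}\to\infty .
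\end{equation}
The following properties of the encoding are checked in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:array}
\leavevmode
\begin{enumerate}[(a)]
\item \emph{(Monotonicity)} If $\xi\le\xi'$, then $\bm Z(\xi)\le\bm Z(\xi')$.
\item \emph{(Locality)} If $\xi'$ agrees with $\xi$ at every site used by $\xi$, then $\bm Z(\xi')=\bm Z(\xi)$.
\item \emph{(Linear identity)} If $\xi$ is regular, then $\bm Z(\xi)$ is finite and $\bm Z(\xi)=\bm D\big(\xi;\bm Z(\xi)\big)$.
\item \emph{(Law)} If the entries are independent and $\xi_{j,l,m}$ has the law of $B_{j\leftarrow l}$, then $\xi$ is almost surely regular and $\bm Z(\xi)$ has the law of $\bm S_i$.
\end{enumerate}
\end{lemma}

From now on $\xi$ is the random array in (d), unless stated otherwise, and $\bm Z=\bm Z(\xi)$.
Given $\delta>0$, call the site $u=(j,l,m)$ \emph{big} if
\[
\xi_u>\delta\,(n\vee m).
\]
Letting the threshold grow with $m$ allows us to treat clusters of all sizes at once, and hence unbounded sets $A$.
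Let $\mathcal B_n$ be the set of sites that are both big and used.

The proof has three parts.
First, the linear identity shows that $\bm Z$ is close to
\[
\hat{\bm Z}_n=\sum_{(j,l,m)\in\mathcal B_n}\xi_{j,l,m}\,\sbar_j .
\]
Second, locality bounds the probability of any given pattern in $\mathcal B_n$.
These two facts show that the event in Theorem~\ref{thm:main}(i) essentially requires exactly one site $(j,l^*(j),m_j)\in\mathcal B_n$ for each $j\in J$.
Third, we sum over the positions $m_j$.
One of them must lie in the cluster as it was before the big entries were inserted, which gives the factor $\bar s_{i,l^*(r)}$ in \eqref{eq:C}.
The others are of order $n$ and range over a union of boxes, whose volumes are the products in \eqref{eq:C}.

\section{Proofs of the Main Result and Three Key Propositions}\label{sec:proofs}

\subsection{Proof of the Main Result}

Assumptions~\ref{as:1}--\ref{as:3} are in force, and $\kappa=\max_j\norm{\sbar_j}$.

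\begin{proposition}\label{prop:approx}
Given $c,\gamma>0$, for all sufficiently small $\delta>0$,
\[
\P\big(\norm{\bm Z-\hat{\bm Z}_n}\ge c\,(n\vee\norm{\bm Z})\big)=o(n^{-\gamma}).
\]
\end{proposition}

\begin{proposition}\label{prop:count}
Fix $\delta>0$, $k\ge1$ and pairs $(j_1,l_1),\dots,(j_k,l_k)\in[d]^2$, with repetitions allowed.
Let $V_n$ be the number of $(m_1,\dots,m_k)\in\N^k$ for which the sites $(j_a,l_a,m_a)$, $a\in[k]$, are distinct and all belong to $\mathcal B_n$.
Then
\[
\E V_n=O\Big(n^{-1}\prod_{a=1}^kn\P(B_{j_a\leftarrow l_a}>n)\Big).
\]
\end{proposition}

For a fixed non-empty $J\subseteq[d]$, define $\K_J=\bigcup_{K\in\mathcal F_J}\R^d(K)$ and
\begin{gather*}
N_{n,j}=\#\big\{m:\ (j,l^*(j),m)\in\mathcal B_n\big\},\qquad N_n=\prod_{j\in J}N_{n,j},\\
\mu_n(\cdot)=\frac{\E\big[N_n\I\{n^{-1}\bm Z\in\cdot\}\big]}{\lambda_J(n)} .
\end{gather*}

\begin{proposition}\label{prop:limit}
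For every $\delta>0$, the measures $\mu_n$ converge weakly to a finite measure $\mu$ on $\R^d_+$.
If $c>\kappa\delta$, then $\mu$ and $\mathbf C_i^J$ agree on the Borel subsets of $\Gamma(\K_J,c)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (ii).
Lemma~\ref{lem:cone} gives $A\subseteq\Gamma(\R^d([d]),c)$ for some $c>0$.
Since $\hat{\bm Z}_n\in\R^d([d])$, the event $\{n^{-1}\bm Z\in A\}$ implies $\norm{\bm Z-\hat{\bm Z}_n}\ge c(n\vee\norm{\bm Z})$.
Now apply Proposition~\ref{prop:approx}.

For (i), take $c>0$ with $A^-\subseteq\Gamma(\K_J,c)$.
Fix $\delta<c/\kappa$ so small that Proposition~\ref{prop:approx} holds with $\gamma=\alpha(J)+1$.
By Proposition~\ref{prop:limit} and \eqref{eq:port}, it suffices to show that $\P(n^{-1}\bm Z\in A)-\lambda_J(n)\mu_n(A)=o(\lambda_J(n))$.
The absolute value of this difference is at most
\begin{equation}\label{eq:errors}
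\P(n^{-1}\bm Z\in A,\ N_n=0)+\E(N_n-1)^+ .
\end{equation}

For the first term, discard the event in Proposition~\ref{prop:approx}, which has probability $o(\lambda_J(n))$.
Then $n^{-1}\bm Z\in A$ forces $\hat{\bm Z}_n\notin\K_J$.
Let $K$ be the set of first coordinates of the sites in $\mathcal B_n$, and choose a site $(j,l_j,m_j)\in\mathcal B_n$ for each $j\in K$.
As $\hat{\bm Z}_n\in\R^d(K)$, either $\alpha(K)>\alpha(J)$ or $K=J$.
In the latter case, $N_n=0$ implies that $l_j\ne l^*(j)$ for some $j$.
In both cases $K\neq\emptyset$ and
\[
1+\sum_{j\in K}(\alpha_{j\leftarrow l_j}-1)>\alpha(J).
\]
There are finitely many choices of $K$ and $(l_j)_{j\in K}$.
For each one satisfying this inequality, Proposition~\ref{prop:count} shows that such sites exist with probability $o(\lambda_J(n))$.

For the second term, note that $(N_n-1)^+\le\sum_{j\in J}N_n(N_{n,j}-1)$.
The $j$th summand is the variable $V_n$ for the pairs $(j',l^*(j'))$, $j'\in J$, with $(j,l^*(j))$ listed twice.
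Its mean is therefore $O\big(\lambda_J(n)\,n\P(B_{j\leftarrow l^*(j)}>n)\big)=o(\lambda_J(n))$.
So both terms in \eqref{eq:errors} are $o(\lambda_J(n))$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

Let $X_u=\xi_u\I\{u\text{ is not big}\}$ and $Y_u=X_u-\E X_u$.
By Lemma~\ref{lem:array}(c),
\[
\bm Z-\hat{\bm Z}_n=\sbar_i+\sum_{j,l\in[d]}\sbar_j\sum_{m\le Z_l}\big(X_{j,l,m}-\bar b_{j\leftarrow l}\big).
\]
Put $\eta=c/(4\kappa d^2)$.
For large $n$ we have $\norm{\sbar_i}<cn/2$ and, for all $j,l,m$,
\[
0\le\bar b_{j\leftarrow l}-\E X_{j,l,m}\le\E\big[B_{j\leftarrow l}\I\{B_{j\leftarrow l}>\delta n\}\big]\le\eta .
\]
For such $n$, it follows that $\norm{\bm Z-\hat{\bm Z}_n}<c(n\vee\norm{\bm Z})$ unless
\begin{equation}\label{eq:bad}
\Big|\sum_{m\le M}Y_{j,l,m}\Big|>\eta\,(n\vee M)\qquad\text{for some $j,l\in[d]$ and $M\in\N$.}
\end{equation}

We bound the probability of \eqref{eq:bad} by the exponential argument of \cite{Bennett,FN}.
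Choose $p\in(1,2]$ smaller than all the $\alpha_{j\leftarrow l}$.
Fix $j,l,M$, and write $B=B_{j\leftarrow l}$, $Y_m=Y_{j,l,m}$ and $L=n\vee M\ge2$.
For $m\le M$ we have $0\le X_{j,l,m}\le\delta L$, so $|Y_m|\le\delta L$ and $\E Y_m^2\le(\delta L)^{2-p}\E B^p$.
Define $\theta>0$ by $e^{\theta\delta L}=L^{p-1}$.
The exponential series gives $e^{\theta z}\le1+\theta z+(z/(\delta L))^2e^{\theta\delta L}$ for $|z|\le\delta L$.
Hence
\[
\E e^{\pm\theta Y_m}\le1+(\delta L)^{-p}L^{p-1}\E B^p\le\exp\big(L^{-1}\delta^{-p}\E B^p\big).
\]
By independence, $M\le L$ and Markov's inequality,
\[
\P\Big(\Big|\sum_{m\le M}Y_m\Big|>\eta L\Big)\le2\exp\big(\delta^{-p}\E B^p\big)\,L^{-(p-1)\eta/\delta}.
\]
If $\delta\le(p-1)\eta/(\gamma+2)$, summing over $j,l,M$ bounds the probability of \eqref{eq:bad} by a constant times $\sum_{M\ge1}(n\vee M)^{-\gamma-2}=O(n^{-\gamma-1})$.\qed

\subsection{Proof of Proposition~\ref{prop:count}}

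Let $U$ be a set of $k$ distinct sites $u_a=(j_a,l_a,m_a)$.
Suppose that two arrays differ only on $U$.
If one of them uses no site of $U$, then by locality neither does the other.
Thus the event that $\xi$ uses some site of $U$ is determined by the entries outside $U$, and it is independent of the entries in $U$.
Writing $H_a(x)=\P(B_{j_a\leftarrow l_a}>x)$, we obtain
\begin{align*}
\P(U\subseteq\mathcal B_n)&\le\P(\xi\text{ uses some site of }U)\prod_{a=1}^kH_a\big(\delta(n\vee m_a)\big)\\
&\le\sum_{a=1}^k\P(Z_{l_a}\ge m_a)\,H_a(\delta n)\prod_{a'\ne a}H_{a'}\big(\delta(n\vee m_{a'})\big).
\end{align*}
Now sum over $m_1,\dots,m_k$.
In the $a$th term, the sum over $m_a$ gives $\bar s_{i,l_a}H_a(\delta n)=O(H_a(n))$.
Each of the other sums gives $O(nH_{a'}(n))$, by \eqref{eq:sum}.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}

For $\bm m\in\N^J$ and $\bm b\in\Zp^J$, put $u_j=(j,l^*(j),m_j)$.
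Let $\xi[\bm m,\bm b]$ be the array obtained from $\xi$ by overwriting the entry at $u_j$ with $b_j$, for every $j\in J$.
We first describe the effect of this operation on a fixed array.

Fix $r\in J$ and $\bm w\in(0,\infty)^J$, and write $\bm y(K)=\sum_{j\in K}w_j\sbar_j$ for $K\subseteq J$.
Call $\bm t\in[0,\infty)^{J\setminus\{r\}}$ \emph{generic} if $t_j\ne y_{l^*(j)}(K)$ for all $j\in J\setminus\{r\}$ and $K\subseteq J$.
This excludes finitely many hyperplanes, and in particular makes every $t_j$ positive.
For generic $\bm t$ define
\begin{equation}\label{eq:layers}
K_0=\emptyset,\qquad K_{k+1}=\{r\}\cup\big\{j\in J\setminus\{r\}:\ t_j<y_{l^*(j)}(K_k)\big\}.
\end{equation}
These sets increase, with $K_1=\{r\}$.
Denote their union by $K_\infty$.

\begin{lemma}\label{lem:fluid}
Let $\xi$ be a fixed regular array, and let $\bm t$ be generic.
Let $\bm m$ and $\bm b$ depend on $n$ in such a way that
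\[
m_r\le Z_{l^*(r)}(\xi),\qquad m_j/n\to t_j\ \ (j\ne r),\qquad b_j/n\to w_j\ \ (j\in J).
\]
Then $n^{-1}\bm Z(\xi[\bm m,\bm b])\to\bm y(K_\infty)$.
Moreover, for large $n$, the array $\xi[\bm m,\bm b]$ uses $u_j$ if and only if $j\in K_\infty$.
\end{lemma}

\begin{proof}
For $K\subseteq J$, let $\xi^K$ be the regular array in which only the sites $u_j$, $j\in K$, are overwritten, and let $\bm Z^K=\bm Z(\xi^K)$.
Regularity gives $\xi_{u_j}=o(n)$.
So, for large $n$, overwriting increases the entries, and $\bm Z^K$ is non-decreasing in $K$.
We show by induction on $k$ that
\begin{equation}\label{eq:induction}
n^{-1}\bm Z^{K_k}\to\bm y(K_k),\qquad
\{j\in J:\ \xi^{K_k}\text{ uses }u_j\}=K_{k+1}\ \text{ for large }n.
\end{equation}
The second statement follows from the first by \eqref{eq:layers} and genericity, since $u_r$ is already used by $\xi$.
The first is clear for $k=0$, because $\bm Z(\xi)$ is finite and does not depend on $n$.

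Assume \eqref{eq:induction} for $k$, and put $K=K_{k+1}$.
For large $n$, monotonicity shows that $\xi^K$ uses every $u_j$ with $j\in K$.
Lemma~\ref{lem:array}(c), applied to $\xi^K$, then reads
\[
\bm Z^K=\bm D(\xi;\bm Z^K)+\sum_{j\in K}(b_j-\xi_{u_j})\,\sbar_j=\bm D(\xi;\bm Z^K)+n\bm y(K)+o(n).
\]
By \eqref{eq:sublinear}, this gives first $\norm{\bm Z^K}=O(n)$ and then $n^{-1}\bm Z^K\to\bm y(K)$.
The induction is complete.

Finally, take $k$ with $K_k=K_{k+1}=K_\infty$.
For large $n$, the array $\xi^{K_k}$ uses none of the sites that remain to be overwritten.
By locality, $\bm Z(\xi[\bm m,\bm b])=\bm Z^{K_k}$, and both claims follow from \eqref{eq:induction}.
\end{proof}

Let $T_r(\bm w)$ be the set of generic $\bm t$ with $K_\infty=J$.
When $J=\{r\}$, this is a one-point space of volume $1$.

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Write $B_j=B_{j\leftarrow l^*(j)}$ and $H_j(x)=\P(B_j>x)$.
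Fix a bounded continuous function $f\ge0$ on $\R^d_+$.

\medskip\noindent\textbf{Step 1: Inserting the big entries.}
Define
\[
F_n=F_n(\xi;\bm m,\bm b)=f\big(n^{-1}\bm Z(\xi[\bm m,\bm b])\big)\,\I\{\xi[\bm m,\bm b]\text{ uses $u_j$ for all }j\in J\}.
\]
Expand $N_n$ as a sum over $\bm m$, and condition on the values $\bm b$ of the entries at the sites $u_j$.
Since $F_n$ does not depend on these entries,
\begin{equation}\label{eq:mecke}
\E\big[N_nf(n^{-1}\bm Z)\big]=\sum_{\bm m,\bm b}\E\big[F_n(\xi;\bm m,\bm b)\big]\prod_{j\in J}\P(B_j=b_j)\,\I\{b_j>\delta(n\vee m_j)\}.
\end{equation}
By locality, $F_n=0$ unless the original array $\xi$ uses some $u_r$.
Sorting by the smallest such $r\in J$ gives
\[
F_n=\sum_{r\in J}\I\{m_r\le Z_{l^*(r)}\}\,F_{n,r},\qquad
F_{n,r}=F_n\prod_{j\in J:\,j<r}\I\{m_j>Z_{l^*(j)}\}.
\]
Introduce the following measures, on $[0,\infty)$ and $[0,\infty)^2$ respectively:
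\begin{align*}
\sigma^n_{r,m}(\cdot)&=\frac1{H_r(n)}\,\P\big(B_r/n\in\cdot,\ B_r>\delta(n\vee m)\big),\\
\rho^n_j(\cdot)&=\frac1{nH_j(n)}\sum_{m\ge1}\P\big((m/n,B_j/n)\in\cdot,\ B_j>\delta(n\vee m)\big).
\end{align*}
Let $\pi^n_{r,m}=\sigma^n_{r,m}\otimes\bigotimes_{j\in J\setminus\{r\}}\rho^n_j$, with coordinates $w_r$ and $(t_j,w_j)_{j\ne r}$.
Dividing \eqref{eq:mecke} by $\lambda_J(n)$ yields the exact formula
\begin{equation}\label{eq:exact}
\int f\,d\mu_n=\sum_{r\in J}\E\bigg[\sum_{m=1}^{Z_{l^*(r)}}\int F_{n,r}\,d\pi^n_{r,m}\bigg],
\end{equation}
where $F_{n,r}$ is evaluated at $m_r=m$, $m_j=nt_j$ for $j\ne r$, and $\bm b=n\bm w$.

\medskip\noindent\textbf{Step 2: Passing to the limit.}
For fixed $m$, regular variation gives $\sigma^n_{r,m}\Rightarrow\I\{w>\delta\}\nu_r(dw)$.
For $0\le T\le\infty$ and $x\ge0$, dominated convergence with the bound \eqref{eq:potter} gives
\[
\rho^n_j\big([0,T]\times(x,\infty)\big)=\frac1n\sum_{m\le nT}\frac{H_j\big(n(x\vee\delta\vee\delta m/n)\big)}{H_j(n)}
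\longrightarrow\int_0^T(x\vee\delta\vee\delta t)^{-\alpha^*(j)}dt<\infty .
\]
So the distribution functions and total masses converge, and $\rho^n_j\Rightarrow\I\{w>\delta(1\vee t)\}\,dt\,\nu_j(dw)$.
Consequently $\pi^n_{r,m}$ converges weakly to the finite measure
\begin{equation}\label{eq:pi}
\pi_r=\I\{w_r>\delta\}\,\nu_r(dw_r)\prod_{j\in J\setminus\{r\}}\I\{w_j>\delta(1\vee t_j)\}\,dt_j\,\nu_j(dw_j).
\end{equation}
Also, since $\sigma^n_{r,m}$ has mass at most $H_r(\delta n)/H_r(n)$, the masses of the $\pi^n_{r,m}$ are bounded uniformly in $n$ and $m$.

Fix a regular realization of $\xi$ and an index $m\le Z_{l^*(r)}$.
For $\pi_r$-almost every $(\bm t,\bm w)$, the point $\bm t$ is generic.
Along any sequence of atoms of $\pi^n_{r,m}$ converging to such a point, $m_j\to\infty$ for $j\ne r$, so eventually $F_{n,r}=F_n$.
Lemma~\ref{lem:fluid} then gives $F_{n,r}\to f(\bm y(J))\I\{\bm t\in T_r(\bm w)\}$.
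By (W),
\[
\int F_{n,r}\,d\pi^n_{r,m}\longrightarrow\int f(\bm y(J))\,\I\{\bm t\in T_r(\bm w)\}\,d\pi_r .
\]
The limit depends on neither $\xi$ nor $m$.
The random variable inside the expectation in \eqref{eq:exact} is at most a constant times $Z_{l^*(r)}$, which has finite mean $\bar s_{i,l^*(r)}$.
Dominated convergence now shows that $\mu_n\Rightarrow\mu$, where $\mu$ is the finite measure
\begin{equation}\label{eq:mu}
\mu(\cdot)=\sum_{r\in J}\bar s_{i,l^*(r)}\int\I\{\bm y(J)\in\cdot\}\,\I\{\bm t\in T_r(\bm w)\}\,d\pi_r .
\end{equation}

\medskip\noindent\textbf{Step 3: Identifying the limit.}
Suppose that $c>\kappa\delta$, $\bm y(J)\in\Gamma(\K_J,c)$ and $\bm t\in T_r(\bm w)$.
For each $j\in J$ we have $\bm y(J\setminus\{j\})\in\K_J$, and therefore
\[
\kappa w_j\ge\norm{\bm y(J)-\bm y(J\setminus\{j\})}\ge c\,\big(1\vee\norm{\bm y(J)}\big).
\]
Also $t_j<\norm{\bm y(J)}$ for $j\ne r$, by \eqref{eq:layers}.
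Hence all the indicators in \eqref{eq:pi} equal $1$.
On $\Gamma(\K_J,c)$, the integration over $\bm t$ in \eqref{eq:mu} thus produces the volume of $T_r(\bm w)$.

For $\bm t\in T_r(\bm w)$, the non-empty differences $J_k=K_k\setminus K_{k-1}$ form a type on $J$ with $J_1=\{r\}$.
Conversely, take such a type $(J_1,\dots,J_q)$ and put $K_k=J_1\cup\dots\cup J_k$.
By \eqref{eq:layers}, a generic $\bm t$ produces this type exactly when
\[
y_{l^*(j)}(K_{k-1})<t_j<y_{l^*(j)}(K_k)\qquad\text{for all $1\le k<q$ and $j\in J_{k+1}$.}
\]
These inequalities describe a box of volume
\[
\prod_{k=1}^{q-1}\prod_{j\in J_{k+1}}y_{l^*(j)}(J_k)=\prod_{k=1}^{q-1}\prod_{j\in J_{k+1}}\Big(\sum_{j'\in J_k}w_{j'}\bar s_{j',l^*(j)}\Big),
\]
which is the product in \eqref{eq:C}.
Summing over these types and over $r$ shows that $\mu=\mathbf C_i^J$ on $\Gamma(\K_J,c)$.
\end{proof}

\appendix

\section{Proofs of the Auxiliary Lemmas}\label{app:lemmas}

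\begin{proof}[Proof of Lemma~\ref{lem:cone}]
Since $A$ is bounded away from $\bm 0$, there is $a\in(0,1]$ such that $\norm{\bm x}\ge a(1\vee\norm{\bm x})$ for all $\bm x\in A$.
For $\bm x\in A$ and $\bm y\in\K\setminus\{\bm 0\}$,
\[
\epsilon<\bigg\lVert\frac{\bm x}{\norm{\bm x}}-\frac{\bm y}{\norm{\bm y}}\bigg\rVert\le\frac{2\norm{\bm x-\bm y}}{\norm{\bm x}} .
\]
Including the case $\bm y=\bm 0$, we get $\dist(\bm x,\K)\ge\min\{1,\epsilon/2\}\norm{\bm x}$.
Take $c=a\min\{1,\epsilon/2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:array}]
Parts (a) and (b) follow by induction on $k$ in \eqref{eq:iter}.
For (b), note that the recursion for $\xi$ reads only entries at sites used by $\xi$.

For (c), subtract $\Bbar\bm x^{(k)}$ from both sides of \eqref{eq:iter} and multiply by $(\mathbf I-\Bbar)^{-1}$, whose columns are the $\sbar_j$.
This gives
\[
\bm x^{(k)}+(\mathbf I-\Bbar)^{-1}\big(\bm x^{(k+1)}-\bm x^{(k)}\big)=\bm D(\xi;\bm x^{(k)}).
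\]
The second term on the left is non-negative, so $\norm{\bm x^{(k)}}\le\norm{\bm D(\xi;\bm x^{(k)})}$.
By \eqref{eq:sublinear}, the sequence $\bm x^{(k)}$ is bounded.
Being non-decreasing and integer-valued, it is eventually equal to $\bm Z(\xi)$, and the display becomes the claimed identity.

In (d), regularity is the strong law of large numbers.
Next, $\bm x^{(1)}-\bm x^{(0)}=\bm e_i$, and for $k\ge1$,
\[
\bm x^{(k+1)}-\bm x^{(k)}=\sum_{j,l\in[d]}\bm e_j\sum_{x^{(k-1)}_l<m\le x^{(k)}_l}\xi_{j,l,m}.
\]
None of the entries on the right was read in computing $\bm x^{(1)},\dots,\bm x^{(k)}$.
Given these vectors, the entries are therefore independent with their original laws.
By the independence in Assumption~\ref{as:2}, $(\bm x^{(k+1)}-\bm x^{(k)})_{k\ge0}$ is the Galton--Watson process started from $\bm e_i$, and $\bm Z(\xi)$ is its total progeny.
\end{proof}

\section{Theorem Tree}\label{app:tree}

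Apart from the strong law of large numbers and the textbook facts in Section~\ref{sec:prelim}, Theorem~\ref{thm:main} depends only on the following statements.
\begin{itemize}[nosep,label=--]
\item Lemma~\ref{lem:cone} (separation from the cones)
\item Lemma~\ref{lem:array} (the array; used throughout)
\item Proposition~\ref{prop:approx} (approximation by the big entries)
\item Proposition~\ref{prop:count} (counting the big entries)
\item Proposition~\ref{prop:limit} (the limiting measure)
  \begin{itemize}[nosep,label=--]
  \item Lemma~\ref{lem:fluid} (overwriting a fixed array)
  \end{itemize}
\end{itemize}

\end{document}
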